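\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\la}{\mathrm{lg}}

\title{Representation Stability for Balls in a Tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ordered configuration space of $n$ open unit-diameter balls in an infinite straight tube, of any dimension and with any compact connected semialgebraic cross-section. We prove that its homology is representation stable as soon as two balls can pass each other. Rationally, each homology group is a finitely generated $\FI_d$-module, generated in an explicit range. Over the integers and over any field, it has a finite filtration by finitely generated $\FI_d$-modules. These results follow from a free product decomposition of homology as a twisted algebra. We also show that the Betti numbers switch from polynomial to exponential growth in a homological degree comparable to the packing number of the cross-section.
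\end{abstract}

\section{Introduction}

For a manifold $M$, write
\[
F_n(M):=\{(x_1,\dots,x_n)\in M^n \mid x_i\ne x_j \text{ for } i\neq j\}
\]
for its \emph{ordered configuration space}. Suppose that $M$ is connected, non-compact, of finite type, and of dimension at least $2$. McDuff \cite{McD} and Segal \cite{Seg} showed that the homology of $F_n(M)/S_n$ in a fixed degree is eventually independent of $n$. The homology of $F_n(M)$ itself is \emph{representation stable}: it forms a finitely generated $\FI$-module, by work of Church--Ellenberg--Farb \cite{CEF} and Miller--Wilson \cite{MW}.

When points are replaced by hard balls, the topology depends on the shape of the container and is much harder to describe; see Baryshnikov--Bubenik--Kahle \cite{BBK}. The best understood container is the planar strip of width $w$. There, Alpert--Kahle--MacPherson \cite{AKM} found the growth rate of the Betti numbers, which is exponential in $n$ from degree $w-1$ on. Alpert \cite{Alp} traced this growth to \emph{barriers}, cycles that a single disk cannot pass, and proved that for $w=2$ the homology groups are finitely generated $\FI_d$-modules. Alpert--Manin \cite{AM} gave a basis for homology at every width. Wawrykow \cite{Waw} then presented the rational homology as a twisted algebra and deduced representation stability at every width $w\geq 2$.

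Is any of this true for spheres in a pipe? The proofs for the strip depend on explicit bases. These are available because the cross-section is an interval, in which a configuration is determined up to isotopy by an ordering. For a round pipe in $\R^3$ the cross-sectional problem is already that of hard disks in a disk, whose topology is not known in general. To our knowledge, no stability theorem was available for general tubes in dimension three or more. We prove one that holds whatever the topology of the cross-sectional configuration spaces may be.

Let $D\subset\R^m$ be compact, connected, and semialgebraic. We regard $D$ as the set of positions in the cross-section that the center of a ball may occupy. For a round tube of diameter $w$, it is a ball of diameter $w-1$. Set
\[
\conf(n,D):=\big\{(z_1,\dots,z_n)\in(\R\times D)^n \;\big|\; |z_i-z_j|\ge1\text{ for }i\ne j\big\}.
\]
The \emph{packing number} $N$ is the largest number of points of $D$ at pairwise distance at least $1$. We assume that $N\ge2$, since otherwise $\conf(n,D)$ has $n!$ components.

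Placing configurations side by side makes $H_*(\conf(\bullet,D))$ a twisted algebra. Its degree zero part $A$ has rank one for each $n$. Our first theorem describes this algebra.

\begin{thm}\label{A}
Over $\Q$ there is a twisted subalgebra $W$ such that multiplication gives an isomorphism
\[
W\otimes A\cong H_*(\conf(\bullet,D);\Q),\qquad\text{and}\qquad W\cong W'*T(B^{\la}).
\]
Here $*$ is the free product, the degree $j$ part of $W'$ vanishes on more than $(2N-2)j$ balls, and $T(B^{\la})$ is the tensor algebra on finitely generated $\FI$-modules $B_1^{\la},B_2^{\la},\dots$, with $B_j^{\la}$ in degree $j$. Moreover, for $k\ge1$ and $n>2Nk$, every class in $H_k(\conf(n,D);\Q)$ is a sum of products of classes on fewer balls.
\end{thm}

The modules $B_j^{\la}$ are tails of \emph{barrier modules} $B_j$, which we construct from the cross-section alone. Given a coefficient ring, the \emph{barrier degree} $b$ is the least $j$ such that $B_j(n)\ne0$ for infinitely many $n$.

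\begin{thm}\label{B}
Let $k\ge0$ and $q=\lfloor k/b\rfloor$.
\begin{enumerate}
\item The sequence $H_k(\conf(\bullet,D);\Q)$ has the structure of a finitely generated $\FI_{q+1}$-module, generated in degree at most $2k\min(N,k+2)$.
\item If $R$ is $\Z$ or a field, then $H_k(\conf(\bullet,D);R)$ has a finite filtration, invariant under the symmetric groups, whose associated graded is a finitely generated $\FI_{q+1}$-module.
\end{enumerate}
\end{thm}

One of the $q+1$ stabilization maps adds a ball at the right end of the tube. A class of degree $k$ contains at most $q$ barriers on many balls, and each of the other maps adds a ball to one of these.

For the strip, $N=w$ and $b=w-1$. In this case part (1) recovers Wawrykow's first-order stability theorem, with the same number $q+1$ but a weaker range. Our module structures depend on choices, and we make no claims about higher order stability in tubes.

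Our last theorem locates the barrier degree. Let $\tau_m$ be the kissing number of $\R^m$; for example, $\tau_2=6$.

\begin{thm}\label{C}
Fix a coefficient field. Then
\[
\frac{N}{\tau_m}-1\le b\le N-1.
\]
Given $k$, let $q=\lfloor k/b\rfloor$. There are polynomials $p_1,\dots,p_{q+1}$ such that, for large $n$,
\[
\dim H_k(\conf(n,D))=\sum_{j=1}^{q+1}p_j(n)\,j^n .
\]
The polynomial $p_{q+1}$ is nonzero if $H_{k-qb}(\conf(n,D))\ne0$ for some $n$, and in particular if $b$ divides $k$.
\end{thm}

The difficulty in proving these theorems is that there could be relations among barriers whose form depends on how many balls lie between them. Such relations would not respect the stabilization maps. We rule them out by using the fact that balls can be forgotten and relabeled. A barrier on many balls has many labels to spare, and these can copy the positions of any balls that pass alongside it. The ways of making such a copy form a chessboard complex, which is highly connected by a theorem of Bj\"orner--Lov\'asz--Vre\'cica--\v{Z}ivaljevi\'c \cite{BLVZ}.

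Several of our tools have antecedents. Stretching the tube and passing to permutohedra follow \cite{AKM,AM}. Bar and cobar constructions were applied to diagonal arrangements by Peeva--Reiner--Welker \cite{PRW} and Dobrinskaya \cite{Dob}. Passing to a Koszul complex and splitting off a free algebra is modeled on the theory of Golod rings \cite{Avr}. The lower bound for $b$ is in the spirit of the connectivity argument of Aharoni--Haxell \cite{AH}.

\subsection*{Outline}
In Section \ref{cells} we replace $\conf(n,D)$ by a cobar construction. In Section \ref{homology} we define the barrier modules, carry out the relabeling argument in Lemma \ref{relabel}, and obtain a chain-level free product decomposition in Theorem \ref{split}. In Section \ref{stability} we deduce Theorems \ref{A}, \ref{B}, and \ref{C}.

\section{$\conf(S,X)$ and $\cell(S,X)$}\label{cells}

In this section we isolate the properties of the cross-section that we need and build a chain model from them. Coefficients lie in a ring $R$ that is either $\Z$ or a field, and $C_*$ denotes normalized singular chains.

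\begin{defn}
A \emph{cross-section system} $X$ consists of a path-connected space $D$ and an open set $X_S\subset D^S$ for each finite set $S$, such that:
\begin{enumerate}
\item restriction along any injection $T\to S$ maps $X_S$ into $X_T$;
\item $X_S=D^S$ for $|S|\le1$, and each $H_j(X_S;\Z)$ is finitely generated;
\item there is an integer $N\ge2$ such that $X_S\neq\emptyset$ exactly when $|S|\le N$.
\end{enumerate}
Its configuration spaces are
\[
\conf(S,X):=\big\{(t,p)\in\R^S\times D^S \;\big|\; p|_L\in X_L\text{ for every level set $L$ of $t$}\big\}.
\]
\end{defn}

\begin{exam}
Our main example is $X_S^\delta=\{p \mid |p_a-p_{a'}|>\delta\text{ for }a\neq a'\}$. For another, let $D$ be a connected manifold of finite type and positive dimension, let $w\geq2$, and let $X_S$ be its configuration space for $|S|\le w$ and empty otherwise. This gives the configurations of points in $\R\times D$ with at most $w$ points in each fiber. Theorems \ref{A}--\ref{C} will be proved for all cross-section systems, except for the lower bound on $b$.
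\end{exam}

A \emph{collection} $M$ assigns a chain complex $M(S)$ to each finite set $S$ of positive integers. We call $|S|$ the \emph{arity}. Collections have the tensor product
\[
(M\otimes M')(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes M'(S''),
\]
and algebras, coalgebras, and modules are taken with respect to it. A collection is \emph{equivariant} if it is functorial in bijections, and a \emph{twisted algebra} is an equivariant algebra. Let $A$ be the twisted algebra with $A(S)=R\,x^S$ and $x^Sx^T=x^{S\sqcup T}$. An \emph{$\FI_d$-module} is an equivariant $A^{\otimes d}$-module, and $\FI=\FI_1$.

Let $\mathcal D$ be a differential graded coalgebra with $\mathcal D(\emptyset)=R$. Its \emph{cobar construction} $\Omega\mathcal D$ is the tensor algebra on the desuspension $s^{-1}$ of its positive arity part. It is spanned by words $[c_1|\cdots|c_r]$, and
\[
d[c]=-[dc]+\sum(-1)^{|c'|}[c'|c''],
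\]
where $\sum c'\otimes c''$ is the reduced coproduct. We write $\otimes_\tau$ for the twisted tensor product of a $\mathcal D$-comodule with an $\Omega\mathcal D$-module. Its extra differential splits a letter off the comodule and lets it act on the module. Both $\mathcal D\otimes_\tau\Omega\mathcal D$ and $\Omega\mathcal D\otimes_\tau\mathcal D$ are equivalent to $R$ in arity zero \cite[Chapter 2]{LV}. In each arity, our complexes will be bounded below and free over $R$. Filtering by the arity of the comodule shows that $\otimes_\tau$ preserves quasi-isomorphisms of modules.

\begin{defn}
Let $\Lambda(S)$ be the top exterior power of $R^S$, placed in degree $|S|$. The isomorphisms $\Lambda(S'\sqcup S'')\cong\Lambda(S')\otimes\Lambda(S'')$ make $\Lambda$ a coalgebra. Set
\[
\K(S):=\Lambda(S)\otimes C_*(X_S).
\]
The maps $X_{S'\sqcup S''}\to X_{S'}\times X_{S''}$ and the Alexander--Whitney map make $\K$ an equivariant coalgebra. We define $\cell(\bullet,X):=\Omega\K$.
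\end{defn}

A word in $\cell(S,X)$ lists, from left to right, the groups of balls that share a cross-section.

\begin{prop}\label{model}
The twisted algebras $H_*(\conf(\bullet,X))$ and $H_*(\cell(\bullet,X))$ are isomorphic, naturally in $X$.
\end{prop}

\begin{proof}
Let $P(S)\subset\R^S$ be the permutohedron. Its faces $F_\pi$ are indexed by ordered partitions $\pi$ of $S$, and its cellular chain complex is $\Omega\Lambda(S)$. Given a simplicial complex $\Gamma$ with vertex set $S$, define the following sets.
\begin{itemize}
\item $U_\Gamma\subset\R^S$ is the open set of $t$ whose level sets all lie in $\Gamma$.
\item $P_\Gamma\subset U_\Gamma$ is the union of the $F_\pi$ for which every block of $\pi$ lies in $\Gamma$.
\item $Y_\Gamma\subset D^S$ is the open set of $p$ with $p|_L\in X_L$ for all $L\in\Gamma$.
\end{itemize}
The inclusion $P_\Gamma\subset U_\Gamma$ is a homotopy equivalence. Indeed, let $O_\pi\supset F_\pi$ be the open convex set on which $t_a<t_{a'}$ whenever the block of $a$ precedes that of $a'$. The $O_\pi$ with blocks in $\Gamma$ cover $U_\Gamma$, and they have the same intersection pattern as the $F_\pi$.

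The open sets $U_\Gamma\times Y_\Gamma$ cover $\conf(S,X)$. An intersection of several of them is $U_{\bigcap\Gamma_i}\times Y_{\bigcup\Gamma_i}$. The subcomplexes $C^{\mathrm{cell}}_*(P_\Gamma)\otimes C_*(Y_\Gamma)$ of $C^{\mathrm{cell}}_*(P(S))\otimes C_*(D^S)$ intersect in the same way. By Mayer--Vietoris, barycentric subdivision and the shuffle product give a quasi-isomorphism from their sum to $C_*(\conf(S,X))$. That sum is
\[
\bigoplus_{\pi=(L_1|\cdots|L_r)}F_\pi\otimes C_*(X_{L_1}\times\cdots\times X_{L_r}),
\]
and the Alexander--Whitney map is a quasi-isomorphism from it to $\cell(S,X)$.

Both maps are equivariant. They respect products in homology: concatenation corresponds to the face $P(S)\times P(T)$ of $P(S\sqcup T)$, subdivision commutes with products up to a homotopy carried by faces, and the Alexander--Whitney map is left inverse to the shuffle product.
\end{proof}

\begin{prop}\label{balls}
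Let $D$ be as in the introduction. For $\delta<1$ close enough to $1$, the cross-section system $X^\delta$ has the same $N$ as $D$, and the twisted algebras $H_*(\conf(\bullet,D))$ and $H_*(\conf(\bullet,X^\delta))$ are isomorphic.
\end{prop}

\begin{proof}
A continuous semialgebraic function $f$ on a compact semialgebraic set can be triangulated \cite[Chapter II]{Shi}. Hence $\{f\ge1\}\subset\{f>\delta\}$ is a homotopy equivalence for all $\delta<1$ near $1$. Apply this to the minimum distance function on $D^S$ for $|S|\le N+1$. We obtain $\delta_0<1$ such that, for $\delta\in[\delta_0,1)$, the system $X^\delta$ has the same $N$ as $D$ and every inclusion $X_S^\delta\subset X_S^{\delta_0}$ is an equivalence. By Proposition \ref{model}, the inclusion $\conf(S,X^\delta)\subset\conf(S,X^{\delta_0})$ is then a homology isomorphism.

Now fix $S$, and let $f$ be the minimum distance function on $(\R\times D)^S$. Shrink to $1$ every gap larger than $1$ between consecutive $\R$-coordinates, and move the mean of these coordinates to $0$. This deformation retracts $(\R\times D)^S$ to a compact semialgebraic set, and it preserves $\{f\ge1\}$ and each $\{f>\delta\}$. So $\conf(S,D)\subset\{f>\delta\}$ is an equivalence for some $\delta\in[\delta_0,1)$.

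Finally, $\conf(S,X^\delta)$ is the increasing union, over $\lambda\ge1$, of the open sets $\{f(\lambda t,p)>\delta\}$. Rescaling $t$ shows that the inclusions among these are equivalences. Therefore $\conf(S,D)\subset\conf(S,X^{\delta_0})$ is a homology isomorphism for every $S$. It respects relabeling and concatenation.
\end{proof}

From now on we fix a cross-section system $X$ and write $\cell$ for $\cell(\bullet,X)$.

\section{The Homology of $\conf(S,X)$}\label{homology}

In this section we split the free balls off from $\cell$ and prove that what remains is a free product.

\subsection{Gates and Barriers}

Imagine a gate across the tube. Some balls stand in the gate, and of the others we remember only their labels. For $a\in T$, let $\partial_a:\K(T)\to\K(T\setminus a)$ send $(a\wedge\omega)\otimes\sigma$ to $\omega\otimes\sigma|_{T\setminus a}$.

\begin{defn}
The \emph{gate complex} $\G$ is $A\otimes\K$ with the following differential and coproduct, for $\kappa\in\K(T)$:
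\[
d(x^L\kappa)=x^Ld\kappa+\sum_{a\in T}x^{L\cup a}\partial_a\kappa,\qquad
\Delta(x^L\kappa)=\sum_{L=L'\sqcup L''}\sum x^{L'}\kappa'\otimes x^{L''}\kappa''.
\]
For $j\geq 0$, the \emph{barrier module} $B_j$ is the $\FI$-module $H_{j+1}(\G)$.
\end{defn}

The coproduct is a chain map because forgetting $a$ can be done on either side of it. Setting $x=0$ gives a coalgebra map $\G\to\K$. Put
\[
\Omega:=\Omega\G,\qquad W:=H_*(\Omega),
\]
and let $\rho:\Omega\to\cell$ be the induced map of twisted algebras.

\begin{exam}
For the strip of integer width $w$, the space $X_T$ is equivalent to the set of orderings of $T$ when $|T|\le w$. So $\G(S)$ is equivalent to the complex of injective words of length at most $w$ on $S$. By Farmer's theorem \cite{Far}, for $|S|>w$ its homology is concentrated in degree $w$. Hence $b=w-1$.
\end{exam}

\begin{lem}\label{barriers}
For $S\neq\emptyset$, the homology of $s^{-1}\G(S)$ lies in positive degrees. Each $B_j$ is a finitely generated $\FI$-module. Over $\Q$, it is generated in degree at most $2N$, and if $j<b$ it vanishes in arities at least $2N$.
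\end{lem}

\begin{proof}
In degree $0$, the complex $\G(S)$ is spanned by $x^S$. In degree $1$ it is spanned by pairs of a label and a point of $D$, each with boundary $x^S$. Any two such pairs differ by a boundary, because $D$ is path-connected and $N\ge2$. This proves the first claim.

Filter $\G$ by the number of balls in the gate. The resulting spectral sequence of $\FI$-modules starts from $A\otimes H_*(\K)$. In each homological degree this is induced from finitely generated modules in arities at most $N$. So $B_j$ is finitely generated, since $\FI$-modules over $R$ are Noetherian \cite{CEFN}. Over $\Q$, such induced modules are monotone and uniformly representation stable for $n\ge2N$. These properties pass to kernels, cokernels, and extensions with the same range \cite[Section 2]{Chu}. This gives the last claim.
\end{proof}

Fix a point of $D$. Let $v_a\in\G(\{a\})$ be the degree $1$ chain that puts the ball $a$ at this point, so that $dv_a=x^{\{a\}}$. Let $z_S\in\cell(S)$ be the product of the $\rho[v_a]$ for $a\in S$, in increasing order.

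\begin{prop}\label{free}
The map $\Omega\otimes A\to\cell$ given by $u\otimes x^S\mapsto\rho(u)z_S$ is a quasi-isomorphism of left $\Omega$-modules. Likewise, $x^S\otimes u\mapsto z_S\rho(u)$ is a quasi-isomorphism of right $\Omega$-modules. In particular, multiplication gives an equivariant isomorphism $W\otimes A\cong H_*(\conf(\bullet,X))$.
\end{prop}

\begin{proof}
Filter $\G\otimes_\tau\cell$ by the arity of the factor $A$ of $\G$. The associated graded is $A\otimes(\K\otimes_\tau\Omega\K)$, so the inclusion $x^S\mapsto x^S\otimes1$ of $A$ is a quasi-isomorphism. The identity
\[
d(x^Lv_a\otimes u)=x^{L\cup a}\otimes u\pm x^L\otimes\rho[v_a]\,u,
\]
valid for cycles $u$, shows that $1\otimes z_S$ is homologous to $\pm x^S\otimes1$. Since $\G\otimes_\tau\Omega\simeq R$, our first map becomes a quasi-isomorphism after applying $\G\otimes_\tau-$.

Let $M$ be its cone, so that $\G\otimes_\tau M$ is acyclic. If $M$ were not acyclic, choose a minimal $S$ with $H_*(M(S))\ne0$. Then $(\G\otimes_\tau M)(S)\simeq M(S)$, a contradiction. The proof for right modules is symmetric.

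By Lemma \ref{barriers}, $W_0$ is $R$ in arity zero. So each $\conf(S,X)$ is connected. The class of $z_S$ is the class of a point, which is invariant under relabeling.
\end{proof}

\subsection{Relabeling}

Put $\ell:=2N-1$. Let $\G_{<n}\subset\G$ be the subcoalgebra of arities less than $n$, and let $\G_{\ge\ell}$ be the bicomodule $\G/\G_{<\ell}$. Set
\[
\M:=\cell\otimes_\tau\G_{\ge\ell}\otimes_\tau\cell .
\]
Its elements are words with one marked letter, which must carry at least $\ell$ labels. For $|S|\ge\ell$, projection onto the words with no other letters is a chain map $\pi:\M(S)\to\G(S)$. The next lemma is the main step of the paper.

\begin{lem}\label{relabel}
For $|S|\ge\ell$, the map $\pi:\M(S)\to\G(S)$ has a section that is a chain map.
\end{lem}

\begin{proof}
The definitions of $\K$, $\G$, $\cell$, and $\M$ make sense for any contravariant functor from finite sets and injections to spaces that takes $\emptyset$ to a point. For $T\subset S$ with $|T|\le N$, apply them to the discrete functor $L\mapsto\mathrm{Inj}(L,T)$. Call the results $\K_T$, $\G_T$, $\cell_T$, and $\M_T$. Thus we regard $T$ as a set of positions, which may be occupied by balls with any labels. For $T'\subset T$ we have $\M_{T'}\subset\M_T$.

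The complex $\G_T(L)$ has a basis of partial injections from $L$ to $T$, graded by size. It is the augmented chain complex, shifted up by one, of the chessboard complex on an $|L|\times|T|$ board. By \cite{BLVZ}, that complex is $(\nu-2)$-connected, where
\[
\nu=\min\big(|L|,\ |T|,\ \lfloor(|L|+|T|+1)/3\rfloor\big).
\]
Consequently
\begin{equation}\label{chess}
H_i(\G_T(L))=0\qquad\text{if $i<|T|$ and $|L|\ge2|T|-1$.}
\end{equation}
Filter the kernel of $\pi:\M_T(S)\to\G_T(S)$ by the arity of the marked letter. This arity is at least $\ell\ge2|T|-1$, and $\cell_T$ lies in non-negative degrees. By \eqref{chess}, the kernel has no homology below degree $|T|$.

Let $\omega_T\in\Lambda(T)$ be the wedge of the elements of $T$ in increasing order, and define signs by $\omega_T=\epsilon(a,T)\,a\wedge\omega_{T\setminus a}$. The elements $c_T:=x^{S\setminus T}\omega_T\otimes\mathrm{id}_T\in\G_T(S)$ satisfy $dc_T=\sum_a\epsilon(a,T)c_{T\setminus a}$. We construct $u_T\in\M_T(S)$ of degree $|T|$ with
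\begin{equation}\label{lifts}
\pi(u_T)=c_T,\qquad du_T=\sum_{a\in T}\epsilon(a,T)\,u_{T\setminus a},
\end{equation}
by induction on $|T|$. Given the $u_{T\setminus a}$, the element
\[
d(1\otimes c_T\otimes1)-\sum_a\epsilon(a,T)u_{T\setminus a}
\]
is a cycle of degree $|T|-1$ in $\ker\pi$. It is therefore the boundary of some $y\in\ker\pi$, and we take $u_T=1\otimes c_T\otimes1-y$.

We now let the positions vary over $X_T$. An injection $j:L\to T$ gives a restriction map $j^*:C_*(X_T)\to C_*(X_L)$. The rule $(\omega\otimes j)\otimes\sigma\mapsto\omega\otimes j^*\sigma$ defines compatible maps of differential graded coalgebras
\[
\K_T\otimes C_*(X_T)\to\K,\qquad \G_T\otimes C_*(X_T)\to\G,
\]
where $C_*(X_T)$ has the Alexander--Whitney diagonal. Define
\[
\mathrm{ev}_T:\M_T(S)\otimes C_*(X_T)\to\M(S)
\]
on a word with $r$ letters, counting the marked one, as follows. Take the $r$-fold diagonal of $\sigma$, and pair its factors with the letters in order, with Koszul signs. This is a chain map because the diagonal is coassociative and counital. The diagonal is also natural, so
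\[
\mathrm{ev}_T(u\otimes\sigma)=\mathrm{ev}_{T'}(u\otimes\sigma|_{T'})\qquad\text{for }u\in\M_{T'}(S).
\]
Together with \eqref{lifts}, this shows that
\[
x^{S\setminus T}\omega_T\otimes\sigma\longmapsto\mathrm{ev}_T(u_T\otimes\sigma)
\]
is a chain map and a section of $\pi$. It is defined on all of $\G(S)$ since $X_T$ is empty for $|T|>N$.
\end{proof}

We restate the lemma in terms of $\Omega$. Let $|S|=n\ge\ell$ and $\Omega_n:=\Omega\G_{<n}$. The quadratic part of the cobar differential is a chain map of degree $-1$,
\[
\alpha:s^{-1}\G(S)\to\Omega_n(S).
\]
For a tensor algebra $T(V)$ with a differential, set
\[
E(T(V)):=T(V)\otimes V_{\ge\ell}\otimes T(V),
\]
where the subscript refers to arity. Let $\nabla:T(V)\to E(T(V))$ be the derivation that sums over all ways of marking one letter of arity at least $\ell$. The bimodule $E(T(V))$ has a unique differential for which $\nabla$ is a chain map.

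\begin{prop}\label{null}
The map $\nabla\alpha:s^{-1}\G(S)\to E(\Omega_n)(S)$ is null-homotopic.
\end{prop}

\begin{proof}
Let $\M':=\Omega\otimes_\tau\G_{\ge\ell}\otimes_\tau\Omega$. The kernel of the projection $\M'(S)\to\G(S)$ is a shift of $E(\Omega_n)(S)$, and the connecting map is $\pm\nabla\alpha$. So it suffices to find a section of this projection up to homotopy.

Proposition \ref{free} gives a quasi-isomorphism $(A\otimes\M'\otimes A)(S)\to\M(S)$ that commutes with the projections to $\G(S)$. Lift the section of Lemma \ref{relabel} through it, up to homotopy. Then apply the augmentation $A\to R$ to the two outer factors.
\end{proof}

\subsection{A Free Product Decomposition}

By Lemma \ref{barriers}, for $S\ne\emptyset$ there is a chain homotopy equivalence
\[
\iota:V(S):=\bigoplus_{j\ge1}V^j(S)\longrightarrow s^{-1}\G(S),
\]
where $V^j(S)$ is a finitely generated free resolution of $B_j(S)$ placed in degrees $j$ and $j+1$. Over a field we take $V^j(S)=B_j(S)$.

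\begin{defn}
The summand $V^j(S)$ is \emph{large} if $|S|>(2N-2)j$, and \emph{small} otherwise. We write $V=V^{\sm}\oplus V^{\la}$ accordingly.
\end{defn}

Every large letter has arity at least $\ell$.

\begin{thm}\label{split}
There is a differential $d$ on the tensor algebra $T(V)$, with linear part the differential of $V$, and a quasi-isomorphism of algebras $\Phi:T(V)\to\Omega$, such that:
\begin{enumerate}
\item $\Phi(v)-\iota(v)$ is a sum of words of length at least $2$ for $v\in V$;
\item $d(V^{\sm})\subset T(V^{\sm})$ and $d(V^{\la})\subset V^{\la}$.
\end{enumerate}
Over $\Q$, these data can be chosen equivariantly.
\end{thm}

\begin{proof}
We induct on arity. Suppose $d$ and $\Phi$ have been defined on $T_n:=T(V_{<n})$. By (1) and the filtration by word length, $\Phi:T_n\to\Omega_n$ is a quasi-isomorphism. Let $|S|=n$. There is then a chain map $f:V(S)\to T_n(S)$ of degree $-1$ with $\Phi f\simeq\alpha\iota$.

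Let $\mathrm{pr}:T_n\to T_n$ be the algebra map that fixes small letters and kills large ones. It is a chain map by (2). We claim that $f\simeq\mathrm{pr}\circ f$. If $n\le\ell$ then $T_n$ has no large letters, so assume $n>\ell$.

The map $\Phi$ induces a bimodule map $E(T_n)\to E(\Omega_n)$ that commutes with $\nabla$. Filter by the arity of the marked letter. The associated graded map is $\Phi\otimes\iota\otimes\Phi$, so this bimodule map is a quasi-isomorphism. By Proposition \ref{null}, the map $\nabla f$ is null-homotopic. Define
\[
\mu:E(T_n)\to T_n,\qquad \mu(u\otimes v\otimes u')=\mathrm{pr}(u)\,v^{\la}\,u',
\]
where $v^{\la}$ is the large component of $v$. This is a chain map by (2). Of all the ways to mark a letter in a word, $\mu$ retains only the one that marks the first large letter. Hence $\mu\nabla=1-\mathrm{pr}$, and $f-\mathrm{pr}\circ f=\mu\nabla f$ is null-homotopic, as claimed.

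Replace $f$ by $\mathrm{pr}\circ f$. A word of degree at most $j$ in small letters has arity at most $(2N-2)j$. Since $f(V^j(S))$ lies in degrees at most $j$, the map $f$ vanishes on every large $V^j(S)$.

Choose $h:V(S)\to\Omega_n(S)$ with $\Phi f-\alpha\iota=dh-hd_V$. For $v\in V(S)$ put
\[
dv:=d_Vv+f(v),\qquad\Phi(v):=\iota(v)+h(v).
\]
This extends $d$ and $\Phi$ to arity $n$ and preserves (1) and (2). Over $\Q$ we may choose $\iota$ equivariantly and average $f$ and $h$ over the symmetric group.
\end{proof}

\section{Representation Stability}\label{stability}

In this section we prove the theorems of the introduction. By Proposition \ref{balls}, it suffices to work with a cross-section system.

\subsection{The Twisted Algebra}

Let $R$ be a field. Let $B_j^{\la}\subset B_j$ be the $\FI$-submodule of arities greater than $(2N-2)j$, let $B^{\la}=\bigoplus_jB_j^{\la}$, and let $W':=H_*(T(V^{\sm}))$. Each $W'_j$ is finite dimensional and vanishes in arities greater than $(2N-2)j$. Theorem \ref{split} and the K\"unneth theorem give an isomorphism of algebras
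\begin{equation}\label{product}
W\cong W'*T(B^{\la})=\bigoplus_{r\ge0}W'\otimes(B^{\la}\otimes W')^{\otimes r},
\end{equation}
which is equivariant over $\Q$.

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{free}, Lemma \ref{barriers}, and \eqref{product}, only the last statement remains. It suffices to prove it for classes in $W_k(S)$ with $|S|>2Nk$.

Let $\eta:W_k\to B_k$ be induced by projection onto one-letter words. By \eqref{product}, in arities greater than $(2N-2)k$ the map $\eta$ is onto, and its kernel is spanned by products. This applies in arities $|S|$ and $|S|-1$.

For a label $a$, let $\delta_a$ be the derivation on words not containing $a$ given by $[c]\mapsto[x^{\{a\}}c]$. The formula for the coproduct of $\G$ shows that $d\delta_a-\delta_ad$ is the graded commutator with $[x^{\{a\}}]$. Since $d[v_a]=-[x^{\{a\}}]$, the map
\[
\theta_a(u):=\delta_a(u)+[v_a]u-u[v_a]
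\]
is a chain map $\Omega(S\setminus a)\to\Omega(S)$. We have $\eta\theta_a=x^{\{a\}}\eta$. Also $\rho\delta_a=0$, so
\[
\rho\theta_a(u)=z_{\{a\}}\rho(u)-\rho(u)z_{\{a\}}.
\]
By Lemma \ref{barriers}, $B_k(S)=\sum_ax^{\{a\}}B_k(S\setminus a)$. Hence $W_k(S)$ is spanned by products and by the images of the $\theta_a$. In $H_k(\conf(S,X))$ the latter are commutators with a single ball.
\end{proof}

\subsection{First-Order Representation Stability}

We use two theorems of Sam--Snowden \cite[Section 7.1]{SS}. Submodules of finitely generated $\FI_d$-modules over $R$ are finitely generated. Over a field, the dimensions of a finitely generated $\FI_d$-module are eventually of the form $\sum_{j=1}^dp_j(n)j^n$ for polynomials $p_j$. Note also that a finitely generated $\FI_d$-module is a finitely generated $\FI_{d+1}$-module on which the last copy of $A$ acts through its augmentation.

\begin{proof}[Proof of Theorem \ref{B}]
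(1) By Proposition \ref{free} and \eqref{product}, $H_k(\conf(\bullet,X);\Q)$ is a finite sum of equivariant collections
\[
W'_{i_0}\otimes B^{\la}_{j_1}\otimes W'_{i_1}\otimes\cdots\otimes B^{\la}_{j_r}\otimes W'_{i_r}\otimes A,\qquad\sum i_s+\sum j_s=k.
\]
Let one copy of $A$ act on the last factor, and one on each $B^{\la}_{j_s}$ with $j_s\ge b$. This uses at most $q+1$ copies. By Lemma \ref{barriers}, $B_j^{\la}$ is generated in degree at most $\max((2N-2)j+1,2N)\le2Nj$. If $j<b$, it vanishes above that arity. Each $W_i'$ vanishes above arity $2Ni$. So we have an $\FI_{q+1}$-module finitely generated in degree at most $2Nk$.

If $N>k+2$, replace $X_T$ by the empty set for $|T|>k+2$. This changes neither $\cell$ in degrees at most $k+1$ nor $B_j$ for $j\le k$. It therefore preserves $H_k$ and $q$, and gives the bound $2k(k+2)$.

(2) Let $F^r\Omega$ be spanned by the words of length at least $r$. This filtration is equivariant, and $F^{k+1}W_k=0$ by Lemma \ref{barriers}. Since $H_k(\conf(\bullet,X))=W_k\otimes A$, it suffices to show that $\operatorname{gr}W_k$ is a finitely generated $\FI_q$-module.

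Choose $g\ge(2N-2)(k+1)$ such that $B_j(S)=0$ whenever $j<b$ and $|S|>g$. Put $\Omega':=\Omega\G_{\le g}$. Let $\Omega^\flat$ have the same words as $\Omega$, but omit the quadratic part of the differential on letters of arity greater than $g$. Then
\[
\Omega^\flat=\bigoplus_{r\ge0}\Omega^\flat_r,\qquad\Omega^\flat_r=\Omega'\otimes(s^{-1}\G_{>g}\otimes\Omega')^{\otimes r}.
\]
Each $\Omega^\flat_r$ is a complex of $\FI_r$-modules, and word length filters it by submodules. By the choice of $g$, we have $H_k(\Omega^\flat_r)=0$ for $r>q$.

Each $H_k(\Omega^\flat_r)$ is finitely generated. To see this, filter by the total number of balls in the gates of the $r$ displayed letters. The degree $k$ homology of the associated graded is a submodule of
\[
A^{\otimes r}\otimes H_k\big(\Omega'\otimes(s^{-1}\K\otimes\Omega')^{\otimes r}\big).
\]
The second factor is a finitely generated $R$-module, summed over all arities, because the same is true of each $H_j(\K)$ and, by Lemma \ref{barriers}, of each $H_j(\Omega')$. Noetherianity now applies. So $\operatorname{gr}H_k(\Omega^\flat)$ is a finitely generated $\FI_q$-module.

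It remains to identify $\operatorname{gr}H_k(\Omega^\flat)$ with $\operatorname{gr}H_k(\Omega)$ equivariantly. The two complexes have the same associated graded for word length. Write $E^r=H_k(F^r/F^{r+1})$. For either complex, the $r$th graded piece of $H_k$ is
\begin{equation}\label{graded}
\operatorname{im}\big(H_k(F^r)\to E^r\big)\big/\ker\big(E^r\to H_k(F^0/F^{r+1})\big).
\end{equation}
Let $V'$ be the sum of the $V^j(S)$ with $|S|>g$ and $j\le k+1$. These are all large. By Theorem \ref{split}, there are filtered maps of differential graded algebras
\[
\Omega\longleftarrow\Omega'*T(V')\longrightarrow\Omega^\flat,
\]
given by the inclusions on $\Omega'$, and by $\Phi$ and $\iota$, respectively, on $V'$. They induce the same map of associated graded complexes. The cone of this map has homology only in degrees at least $k+2$. Hence both maps induce isomorphisms on all the homology groups appearing in \eqref{graded}. The image and the kernel in \eqref{graded} are therefore the same subgroups of $E^r$ for $\Omega$ as for $\Omega^\flat$. The action of the symmetric groups on these subquotients comes from $E^r$, so it is the same as well.
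\end{proof}

It follows that for each $k$, a single positive integer annihilates the torsion in $H_k(\conf(n,D);\Z)$ for all $n$, since the torsion in a finitely generated $\FI_d$-module is a finitely generated submodule. Taking $S_n$-coinvariants in part (1) gives a finitely generated graded module over a polynomial ring in $q+1$ variables. So the $k$th rational Betti number of $\conf(n,D)/S_n$ is eventually a polynomial in $n$ of degree at most $q$. The results of Ramos \cite{Ram} on multiplicities of irreducible representations in $\FI_d$-modules also apply.

\subsection{Growth of the Betti Numbers}

\begin{proof}[Proof of Theorem \ref{C}]
We start with the upper bound on $b$. Let $|S|=n$, and filter $\G(S)$ by the number of balls in the gate. On the first page, the top filtration degree contains $\binom nN$ copies of $H_0(X_{\{1,\dots,N\}})$ in total degree $N$. No differential enters this term, and the targets of those leaving it have dimension $O(n^{N-1})$. So $B_{N-1}(n)\ne0$ for large $n$, and $b\le N-1$.

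For the lower bound, take $X=X^\delta$ as in Proposition \ref{balls}. Call two points \emph{far} if their distance exceeds $\delta$. Fix a set $Q\subset D$ of $N$ pairwise far points. Two points of $Q$ that are not far from a point $p$ subtend an angle greater than $\pi/3$ at $p$. So $p$ is far from all but at most $\tau_m$ points of $Q$. Thus $D$ is covered by the open sets
\[
O_J=\{p\mid p\text{ is far from every point of }Q\setminus J\},\qquad J\subset Q,\ |J|\le\tau_m.
\]
Call a singular simplex $\sigma$ of $X_T$ \emph{fine} if each of its coordinates stays in some $O_J$. Fine simplices span a subcomplex $\G'(S)\subset\G(S)$. The inclusion is a quasi-isomorphism, by the theorem on small chains applied to each $X_T$. For fine $\sigma$, let $Q(\sigma)\subset Q$ be the set of points that are far from all coordinates of $\sigma$ throughout. Then $|Q(\sigma)|\ge N-\tau_m|T|$, and $Q(\sigma)$ can only grow when we pass to a face or forget a ball.

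Form a complex $C$ with basis the triples $(T,\sigma,j)$, where $T\subset S$, $\sigma$ is a fine nondegenerate simplex of $X_T$, and $j$ is a partial injection from $S\setminus T$ to $Q(\sigma)$. Such a triple has degree $|T|+\dim\sigma+|j|$. The differential takes a face of $\sigma$, forgets a ball of $T$, or forgets an element of the domain of $j$, with the same signs as in $\G$. Adding stationary balls at the positions given by $j$ defines a chain map $C\to\G(S)$. The triples with empty $j$ span a copy of $\G'(S)$, so this map is onto in homology.

Filter $C$ by $|T|+\dim\sigma$. The associated graded is a sum of shifted chessboard complexes. For $|S|\ge3N$, \eqref{chess} shows that their homology lies in degrees at least
\[
|T|+\max(0,N-\tau_m|T|)\ge N/\tau_m.
\]
Hence $B_j(S)=0$ whenever $j+1<N/\tau_m$ and $|S|\ge3N$. This proves that $b\ge N/\tau_m-1$.

The formula for the Betti numbers follows from Theorem \ref{B}(2). Finally, suppose $H_{k-qb}(\conf(n,X))\ne0$ for some $n$. Then $W_{k-qb}\ne0$. By \eqref{product}, $H_k(\conf(\bullet,X))$ contains
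\[
(B_b^{\la})^{\otimes q}\otimes W_{k-qb}\otimes A.
\]
The module $B_b^{\la}$ is nonzero in all large arities, since its dimension is eventually a nonzero polynomial. So this collection has dimension at least a positive constant times $(q+1)^n$ for large $n$. Therefore $p_{q+1}\ne0$.
\end{proof}

We finish by computing all the Betti numbers of the narrowest round tubes in which balls can pass.

\begin{exam}
Consider a round tube in $\R^{m+1}$, with $m\ge2$, of diameter $2\le w<1+2/\sqrt3$. Here $N=2$, the space $D$ is contractible, and $X_{\{1,2\}}\simeq S^{m-1}$. The only nonzero barrier modules are $B_1$, which is the cycle space of the complete graph, and $B_m$, which has dimension $\binom n2$. All small letters have degree $m$, so the differential of Theorem \ref{split} vanishes. Over every field,
\[
\sum_{n,k}\dim H_k(\conf(n,D))\,y^k\frac{t^n}{n!}
=\frac{e^t}{1-y\big((1-t+\frac{t^2}{2})e^t-1\big)-y^m\frac{t^2}{2}e^t}.
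\]
\end{exam}

\end{document}
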